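# Static Quarks in (2+1) Dimensional Light Front QCD: Similarity Renormalization to Fourth Order

Claude

*Autonomous unpublished manuscript*

## Abstract

At order $g^2$, similarity renormalization of light front QCD in 2+1 dimensions yields a $q\bar q$ potential that grows linearly with transverse separation and as the square root of longitudinal separation. Chakrabarti and Harindranath asked whether this behavior survives at order $g^4$, and whether the violation of rotational symmetry is reduced there. We carry out the fourth order calculation for static quarks, including all non-Abelian terms, with two similarity generators whose flow in the $q\bar q$ sector can be integrated exactly. For these generators both answers are negative. In the longitudinal direction a linear potential appears, whose slope we obtain in closed form. In the transverse direction a negative quadratic potential appears. Its coefficient diverges logarithmically with the longitudinal infrared cutoff, even for a color singlet, and no fourth order counterterm removes the divergence. We check the calculation against the covariant one loop static potential and the two loop Collins-Soper kernel.

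PACS Numbers: 11.10.Ef, 11.10.Kk, 11.10.Gh, 12.38.Bx

## I. Introduction

A constituent description of hadrons requires a Hamiltonian in which states with few particles couple weakly to everything else. Similarity renormalization [1] seeks one by removing, unitarily, all transitions that change the squared invariant mass by more than a scale $\sigma^2$. In practice the transformation is computed in perturbation theory. It is therefore important to know which features of the lowest order result persist.

The most prominent such feature is confinement. Perry [2] found a logarithmic $q\bar q$ potential at order $g^2$ in 3+1 dimensions. Wilson and Robertson [3] stressed that the same potential arises in QED, where low energy photons cancel it, so that its significance rests on non-Abelian effects. In 2+1 dimensions Chakrabarti and Harindranath [4] obtained linear growth in the transverse direction and square root growth in the longitudinal direction. They showed that the infrared divergences cancel in a meson. They left the stability of this potential, and the fate of rotational symmetry, to a fourth order calculation.

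Later work has refined the second order theory in 3+1 dimensions. A gluon mass ansatz gives an isotropic oscillator at short distances [5]. Serafin, Gustin and Love [6] have constructed the complete second order Hamiltonian and shown that it is infrared finite in the color singlet subspace. The need for higher orders is emphasized again in Ref. [7]. We know of no calculation of the similarity generated $q\bar q$ potential at order $g^4$, in either dimension.

Here we perform this calculation in 2+1 dimensions for static quarks. We use the sign generator [8], whose relation to imaginary time evolution is known from the Toda flow [9], and also Wegner's generator with two blocks. At second order both give the static limit of the Hamiltonian of Ref. [4]. The new results are the fourth order kernel (3.12) and its consequences (5.6), (5.7) and (5.13).

Sec. II sets up the Hamiltonian and integrates the flow. Sec. III derives the potential through fourth order, and Sec. IV treats the two similarity factors. Sec. V analyzes the divergences and the behavior at large separation. Sec. VI contains two independent checks, and Sec. VII the conclusions.

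## II. Similarity Renormalization for Static Sources

### A. The Hamiltonian

Consider a quark and an antiquark of large mass $m$ at rest, with no light quarks. Static sources on the light front are discussed in Ref. [10]. Their separation is $\mathbf r=(x,z)$, where $x$ is transverse and $z$ is $x^-$ rescaled to a rest frame length. A gluon has momentum $\mathbf q=(p,k)$, with $k$ equal to $2m$ times its longitudinal fraction.

We write $M^2=4m^2+4mH$. In the gauge $A^+=0$,

$$
H=\frac12\int d^2y\,:\!\Big[(\partial_zA^a)^2+\big(\partial_xA^a-g\,\partial_z^{-1}J^a\big)^2\Big]\!:\,,\tag{2.1}
$$

$$
J^a=t_q^a\,\delta^2(\mathbf y-\mathbf r_q)+t_{\bar q}^a\,\delta^2(\mathbf y-\mathbf r_{\bar q})+j^a,\qquad j^a=-f^{abc}A^b\partial_zA^c .
$$

Normal ordering refers to the gluons only. The field is $A^a=\int[dq]\,(a^a_qe^{i\mathbf q\cdot\mathbf y}+{\rm h.c.})$, and

$$
[dq]=\frac{dk\,dp}{(2\pi)^2\,2k},\qquad \omega=\frac{k^2+p^2}{2k},\qquad u=\frac pk ,\tag{2.2}
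$$

where $\omega$ is the free energy. As in Ref. [4], gluons are massless, and every real or instantaneous gluon obeys $k>\delta$. Our $\delta$ is $2m$ times the cutoff used there.

The sources emit a gluon with amplitude $g\,u\,R^a(q)$, where

$$
R^a(q)=t_q^ae^{-i\mathbf q\cdot\mathbf r_q}+t_{\bar q}^ae^{-i\mathbf q\cdot\mathbf r_{\bar q}},\qquad
[R^a(q_1),R^b(q_2)]=if^{abc}R^c(q_1+q_2).\tag{2.3}
$$

Their instantaneous interaction, self terms included, is $g^2\int[dq]\,(2/k)\,R^{a\dagger}R^a$.

### B. Solution of the flow equation

Let $E_i$ denote the free energies. The flow is

$$
\frac{dH_l}{dl}=[\tau,H_l],\qquad \tau_{ij}={\rm sgn}(E_i-E_j)\,(H_l)_{ij}.\tag{2.4}
$$

At first order it multiplies each vertex by $f=e^{-l|E_i-E_j|}=e^{-|\Delta M^2|/\sigma^2}$. We use the parameter

$$
T=2l=8m/\sigma^2 .
$$

At fixed $\mathbf r$ there is a single color singlet state $|0\rangle$ without gluons. The effective Hamiltonian in the $q\bar q$ sector is thus the potential $V=\langle0|H_l|0\rangle$.

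All other states have higher free energy, so $\tau|0\rangle=(H_l-V)|0\rangle$. Write $H_l=U^\dagger HU$ with $dU/dl=-U\tau$. Then $\psi=U|0\rangle$ obeys $d\psi/dl=-(H-V)\psi$, and hence $\psi\propto e^{-lH}|0\rangle$. To all orders in $g$,

$$
V=-\frac{\partial}{\partial T}\ln W,\qquad W=\langle0|e^{-TH}|0\rangle .\tag{2.5}
$$

The derivative $-\partial_TV$ is the variance of $H$ in $\psi$. In the regulated theory $V$ therefore decreases with $T$ toward the true static energy $E(\mathbf r)$.

## III. Effective Potential in the $q\bar q$ Sector

For commuting charges the Hamiltonian is quadratic, and $\ln W$ is exactly of order $g^2$. Hence the $C_F^2$ terms drop out of $\ln W$ at fourth order, as usual in non-Abelian exponentiation [11], and

$$
V=g^2C_F\,V_2+g^4C_FC_A\,V_4+O(g^6).
$$

The Laplace transform of $W$ is $1/[\nu+\Sigma(\nu)]$, where $\Sigma$ is the Brillouin-Wigner self energy at energy $-\nu$. Let $\Sigma_2$ and $\Sigma_4$ be its coefficients of $g^2C_F$ and $g^4C_FC_A$. Expanding in $g$ gives

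$$
\int_0^\infty dT\,e^{-\nu T}\,V_j=\frac{\Sigma_j(\nu)}{\nu},\qquad j=2,4.\tag{3.1}
$$

### A. Second order

Put $c=1-\cos\mathbf q\cdot\mathbf r$. Since $\|R|0\rangle\|^2=2C_Fc$, we have $\Sigma_2=\int[dq]\,2c\,[2/k-u^2/(\nu+\omega)]$. With $f^2=e^{-\omega T}$ this gives

$$
V_2=\int[dq]\,2c\Big[\frac2k-\frac{u^2}{\omega}(1-f^2)\Big]
=\int[dq]\,2c\Big[\frac2k\,e^{-\omega T}+\frac{1-e^{-\omega T}}{\omega}\Big].\tag{3.2}
$$

The first form is the static limit of the self energy and exchange terms of Ref. [4].

In the second form we write $e^{-\omega T}/\omega=\int_T^\infty dT'e^{-\omega T'}$. The $p$ integrals in the $T$ dependent terms are then Gaussian, and the $k$ integrals are Gamma functions. For $\delta\to0$,

$$
V_2=\frac{{\rm Re}\,S-T}{\pi T}+\frac1{2\pi}\ln\frac{2T\,r}{r_0\,|T+iz+S|},\qquad S=\sqrt{x^2+T^2+2iTz}.\tag{3.3}
$$

The constant $r_0$ is fixed by quark mass renormalization. At large separation along the two axes, $V_2$ grows as $|x|/(\pi T)$ and $\sqrt{|z|/T}/\pi$. These are the two growth laws of Ref. [4].

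### B. Fourth order

For two gluons let $\mathbf q_3=\mathbf q_1+\mathbf q_2$, and define

$$
K=k_3,\qquad \xi=k_1/K,\qquad \eta=k_2/K,\qquad h=\xi\eta,\qquad n=2\nu,
$$

$$
w_i=p_i^2/k_i,\qquad d_i=n+k_i+w_i,\qquad d=d_1+d_2-n=d_3+hK(u_1-u_2)^2,\tag{3.4}
$$

$$
c_i=1-\cos\mathbf q_i\cdot\mathbf r,\qquad s_i=\sin\mathbf q_i\cdot\mathbf r .
$$

The one and two gluon energy denominators are $d_i/2$ and $d/2$. Gluons 1, 2, 3 carry colors $a,b,c$.

#### 1. Amplitudes

Apart from plane waves, $j^c$ creates gluons 1 and 2 with amplitude $-if^{abc}(k_1-k_2)$. The current $j^b$ turns gluon 3 into gluon 1 with amplitude $if^{abc}(k_1+K)$. The three gluon vertex for $3\to1+2$ is

$$
-if^{abc}K\big[(1+\eta)u_1-(1+\xi)u_2+(\xi-\eta)u_3\big]=-2if^{abc}K(1-h)(u_1-u_2).\tag{3.5}
$$

The first order wavefunction is $-2u_iR(q_i)/d_i$. Two gluons are produced by successive emission, by splitting (with a factor $1/2K$ from the measure), or instantaneously. With $R_1=R^a(q_1)$ and $R_2=R^b(q_2)$, the total amplitude is

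$$
{\cal M}=-2u_1u_2\Big(\frac{R_2R_1}{d_1}+\frac{R_1R_2}{d_2}\Big)+Y\,[R_1,R_2],\tag{3.6}
$$

$$
Y=\frac{2(1-h)(u_1-u_2)u_3}{d_3}-\frac{\xi-\eta}{K}
=\frac{u_3[(1+\eta)u_1-(1+\xi)u_2]-(\xi-\eta)(n+K)/K}{d_3}.
$$

#### 2. Color factors

After one emission the pair is in the adjoint representation, where $t_q\cdot t_{\bar q}=C_A/2-C_F$. Together with Eq. (2.3), this gives the following coefficients of $C_FC_A$, with all operators acting on $|0\rangle$:

$$
\|R_2R_1\|^2\to2c_1(1-c_2),\qquad \|[R_1,R_2]\|^2\to2c_3 .\tag{3.7}
$$

Expanding the second norm determines the interference terms:

$$
\begin{aligned}
{\rm Re}\langle R_1R_2|R_2R_1\rangle&\to X\equiv c_1(1-c_2)+c_2(1-c_1)-c_3,\\
{\rm Re}\langle[R_1,R_2]\,|R_2R_1\rangle&\to-(c_1+c_3-c_2).
\end{aligned}\tag{3.8}
$$

#### 3. Sum of the contributions

The self energy has two parts. One is $-\int[dq_1][dq_2]\,\|{\cal M}\|^2/d$, which includes the symmetry factor. The other is the expectation value of the order $g^2$ Hamiltonian in the first order wavefunction. The normal ordered $jj$ interaction first contributes at order $g^6$.

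Using the freedom to interchange 1 and 2, we find $\Sigma_4=\int[dq_1][dq_2]\,(I_L+I_V+I_S)$, with

$$
\begin{aligned}
I_L&=\frac8{k_1k_2}\Big\{\Big[\frac{w_1c_1(1-c_2)}{d_1^2}\Big(1-\frac{w_2}{d}\Big)+(1\leftrightarrow2)\Big]-\frac{w_1w_2X}{d_1d_2d}\Big\},\\
I_V&=-(c_1+c_3-c_2)\,\frac{8u_1}{d_1}\Big[\frac{u_2Y}{d}+\frac{(1+\xi)u_3}{k_2d_3}\Big],\\
I_S&=-\frac{2c_3Y^2}{d}+\frac{8(1-h)^2u_3^2\,c_3}{hK\,d_3^2}.
\end{aligned}\tag{3.9}
$$

The terms without $1/d$ are, in order, the instantaneous interaction of the sources, the instantaneous interaction of a source with the gluon, and the gluon mass counterterm. The counterterm removes the linear transverse divergence and keeps the gluon massless.

Now use $d-w_2=d_1+k_2$ and $w_i=d_i-n-k_i$. The second form of $Y$ gives

$$
I_V=-\frac{8(c_1+c_3-c_2)}{k_1k_2K\,d_3d}\Big\{p_3\big[(1+\xi)p_1+(1+\eta)p_2\big]-\frac{N}{d_1}\Big\},
$$

$$
N=p_2\big[(1+\eta)(n+k_1)p_3+(\xi-\eta)(n+K)p_1\big]-(1+\xi)k_2p_1p_3 .\tag{3.10}
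$$

The first term in braces is symmetric in 1 and 2, so $c_1-c_2$ may be dropped in front of it.

Set $p_1=\xi p_3+p'$, so that $d=d_3+p'^2/(hK)$, and discard terms odd in $p'$ in this symmetric term and in $I_S$. We also split off $8c_3/(k_1k_2d)$ from $I_L$. These three pieces add up to $8c_3/(k_1k_2d)$ times

$$
1-\big[2(1-h)-(1-h)^2\big]\frac{w_3}{d_3}-\frac{h(1-4h)}4=(1-h^2)\frac{n+K}{d_3}-\frac{h(1-8h)}4 .
$$

We arrive at

$$
\Sigma_4=\frac1{2\pi^2}\int_\delta^\infty\frac{dk_1}{k_1^2}\int_\delta^\infty\frac{dk_2}{k_2^2}\int\frac{dp_1dp_2}{(2\pi)^2}\;{\cal I},\tag{3.11}
$$

$$
\begin{aligned}
{\cal I}={}&\frac{\big[w_1c_1(1-c_2)(n+k_2+k_2d_2/d_1)+(1\leftrightarrow2)\big]+(w_1w_2-d_1d_2)c_3}{d_1d_2d}\\
&+\frac{(c_1+c_3-c_2)\,N}{K\,d_1d_3d}\\
&+\frac{(1-h^2)(n+K)\,c_3}{d_3d}-\frac{h(1-8h)\,c_3}{4d}.
\end{aligned}\tag{3.12}
$$

This holds for every separation and every $\sigma$.

### C. The fourth order counterterm

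Only the last term of Eq. (3.12) has a divergent transverse integral. Because

$$
\int\frac{dp'}{2\pi}\frac1d=\frac12\sqrt{\frac{hK}{d_3}},\tag{3.13}
$$

its $\xi$ integral at fixed $K$ factors out. With $\xi_0=\delta/K$, that integral is

$$
\int_{\xi_0}^{1-\xi_0}d\xi\,\frac{1-8h}{\sqrt h}=-4(1-2\xi_0)\sqrt{\xi_0(1-\xi_0)} .\tag{3.14}
$$

It vanishes as $\delta\to0$ at fixed $K$. For $x\neq0$, however, the region $K\sim\delta$ leaves a term proportional to $\delta^{-1}\ln(\Lambda|x|)$, where $\Lambda$ cuts off $p_3$. This term does not depend on $\nu$. We remove it by a counterterm that subtracts the value of the last term of Eq. (3.12) at $\nu=0$.

## IV. Similarity Factors

### A. Exponential form

The inverse of Eq. (3.1) is

$$
V_j=\frac1{2\pi i}\int_C\frac{d\nu}{\nu}\,f^2(-\nu)\,\Sigma_j(\nu),\tag{4.1}
$$

where $f^2(\omega)=e^{-\omega T}$ and $C$ encircles the origin and the negative real axis. Terms of $\Sigma_j$ map to terms of $V_j$ as follows:

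$$
1\to1,\qquad \nu,\nu^2,\ldots\to0,\qquad \nu\ln\nu\to-\int_0^\infty d\omega\,f^2(\omega)=-\frac1T .\tag{4.2}
$$

### B. Gaussian form

Take instead Wegner's generator $\tau=[H_d,H_l]$ with $H_d=PH_lP+QH_lQ$, where $P=|0\rangle\langle0|$ and $Q=1-P$. Then $\tau|0\rangle=Q(H_l-V)^2|0\rangle$, and the argument of Sec. II B gives

$$
\psi\propto\exp\Big[-l(H-E)^2+2(H-E)\int_0^ldl'\,(V-E)\Big]|0\rangle .\tag{4.3}
$$

The similarity factor is $f=e^{-l\omega^2}$. For $l=(4m/\sigma^2)^2$ this is Parameterization I of Ref. [4].

For either generator, $V-E$ is the mean of $H-E$ in $\psi$. The weight of the excited states starts at order $g^2C_F$, as do the second term of the exponent and the correction to the normalization. At fourth order the latter two therefore generate only $C_F^2$ terms. All $C_F^2$ terms are built from the second order spectral density in Eq. (3.2), and they are finite as $\delta\to0$.

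The $C_F$ and $C_FC_A$ terms are linear in $f^2$, and the spectral densities do not depend on the generator. They are thus given by Eq. (4.1) with $f^2=e^{-2l\omega^2}$. The coefficients found below carry over with $1/T$ replaced by $\sqrt{\pi/8l}$.

## V. Analytical Calculations at Fourth Order

Infrared divergences in Eq. (3.11) can come from one small longitudinal momentum or from two. We examine both cases by expanding the integrand in each momentum region [12].

### A. One small longitudinal momentum

Symmetrize $\cal I$ in 1 and 2, and let $k_2\to0$ at fixed $k_1$. A term of order $k_2^{1/2}$ in the transverse integral would give a $\delta^{-1/2}$ divergence. A term of order $k_2$ would give $\ln\delta$.

#### 1. The region $p_2\sim\sqrt{k_2}$

At leading order $c_2\to0$, $c_3\to c_1$ and $d_3\to d_1$. The first line of Eq. (3.12) becomes $-(n+k_1)c_1/(d_1d)$, and the third line cancels it. The second line and its mirror image are of order $p_2$.

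The first correction to $\cal I$ is odd in $p_2$ and integrates to zero. This region thus contributes $O(k_2^{3/2})$.

#### 2. The region of fixed $p_2$

Here $d\simeq d_2\simeq p_2^2/k_2$ and $p_2(p_1+p_3)/K\simeq d_3-d_1$. With $c_3=c_1+c_2-c_1c_2+s_1s_2$, the symmetrized kernel is

$$
\frac{k_2(n+k_1)}{p_2^2}\Big[\frac{c_3}{d_3}-\frac{c_1}{d_1}+\frac{c_1+c_3-c_2}{2}\Big(\frac1{d_1}-\frac1{d_3}\Big)-\frac{s_1s_2}{d_1}\Big]+O(k_2^2).\tag{5.1}
$$

The bracket vanishes at $p_2=0$. The remaining simple pole matches the odd term of the first region and is taken as a principal value.

The first three terms change sign under $p_1\leftrightarrow p_3$. The last is odd in $p_2$ at fixed $p_1$. Hence the order $k_2$ term integrates to zero.

The $k_2$ integral in Eq. (3.11) therefore behaves as $\int dk_2/\sqrt{k_2}$ and converges.

### B. Two small longitudinal momenta

For $K\ll |n|$ we may put $d_i=n+w_i$. The kernel reduces to

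$$
\begin{aligned}
{\cal I}_0={}&-\frac nd\Big(\frac{c_1}{d_1}+\frac{c_2}{d_2}\Big)+\frac{n^2c_1c_2}{d_1d_2d}-\frac{n\,s_1s_2}{d_1d_2}\\
&+n(c_1+c_3-c_2)\frac{p_2[(1+\eta)p_3+(\xi-\eta)p_1]}{K\,d_1d_3d}\\
&+\frac{(1-h^2)\,n\,c_3}{d_3d}-\frac{h(1-8h)\,c_3}{4d}.
\end{aligned}\tag{5.2}
$$

Let $K\to0$ at fixed $\xi$, $n$ and $\mathbf r$. If all $p_i$ are of order $1/|x|$, the kernel is a power series in $n$. Its constant term was subtracted in Sec. III C, and the remaining terms drop out by Eq. (4.2).

If just one $p_i$ is of order $\sqrt{nK}$, we use $c_1+c_3-c_2=c_1c_3+s_1s_3$ and parity in that momentum. The result is smaller than Eq. (5.4) below by at least a factor $\sqrt{nKx^2}$.

It remains to take all $p_i\sim\sqrt{nK}$. Then

$$
c_i\to\tfrac12p_i^2x^2,\qquad c_1+c_3-c_2\to p_1p_3x^2,
$$

and $z$ drops out. The $c_1c_2$ term is of higher order, and the $s_1s_2$ term is odd in $p_1$. The other terms give $n\ln n$. We quote their coefficients in units of $(x^2/8\pi)K^2\sqrt h\;n\ln n$.

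For the first and third lines we use $\int dp_2/(2\pi d)=\frac12\sqrt{k_2/d_1}$, Eq. (3.13), and the nonanalytic parts

$$
\int\frac{dp}{2\pi}\frac{p^2}{(n+p^2/k)^{3/2}}\to-\frac{k^{3/2}}{2\pi}\ln n,\qquad
\int\frac{dp}{2\pi}\frac{p^2}{(n+p^2/k)^{1/2}}\to\frac{k^{3/2}}{4\pi}\,n\ln n .\tag{5.3}
$$

The first line gives $1$. The third gives $-(1-h^2)-h(1-8h)/8$.

In the second line the logarithm comes from $p_3^2\gg |n|K$, where $n$ may be dropped from the denominators. Then $1/d$ is a Lorentzian in $v=p_1/p_3$, with center $\xi$ and width $\sqrt h$. Its principal value averages are $\langle v\rangle=\xi$ and $\langle1/v\rangle=\xi/(\xi^2+h)=1$. Hence

$$
\Big\langle\frac{(1-v)\,[1+\eta+(\xi-\eta)v]}{v}\Big\rangle=\eta(\xi-\eta).
$$

This average multiplies $nx^2k_1K\sqrt h\int dp_3/(4\pi|p_3|)$, so the second line gives $-2h(\xi-\eta)$.

The sum is

$$
\int\frac{dp_1dp_2}{(2\pi)^2}\,{\cal I}_0\to\frac{x^2}{8\pi}K^2\sqrt h\;n\ln n\,\Big[h^2-\frac{h(1-8h)}8-2h(\xi-\eta)\Big].\tag{5.4}
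$$

The measure in Eq. (3.11) is $dK\,d\xi/(h^2K^3)$, so

$$
\Sigma_4\to\frac{x^2\,\nu\ln\nu}{8\pi^3}\int_\delta\frac{dK}K\int_0^1d\xi\,\Big[\sqrt h-\frac{1-8h}{8\sqrt h}-\frac{2(\xi-\eta)}{\sqrt h}\Big].\tag{5.5}
$$

The end points have the integrable behavior found in Sec. V A, so the overlap of the two limits adds no further logarithm. The second term integrates to zero by Eq. (3.14), and the third by symmetry. The first gives $\pi/8$. By Eq. (4.2), at any fixed nonzero separation,

$$
\boxed{\,V_4=-\frac{x^2}{64\pi^2T}\,\ln\frac1\delta+O(1)\qquad(\delta\to0).\,}\tag{5.6}
$$

In $M^2$ this is the interaction $-g^4C_FC_A\,\sigma^2x^2\ln(1/\delta)/(128\pi^2)$.

### C. Large transverse separation

Let $z=0$ and $|x|\gg T$. At large $k_i$ the transverse integral of ${\cal I}_0$ is of order $\sqrt{k_1k_2}$, up to logarithms. Eq. (3.11) is then dominated by $k_i\lesssim T/x^2$, where Eq. (5.2) applies.

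Rescaling $p_i$ by $1/|x|$ and $k_i$ by $T/x^2$ shows that $V_4$ is $x^2/T$ times a function of $\delta x^2/T$. This fixes the argument of the logarithm in Eq. (5.6). For $\delta x^2\ll T\ll|x|$, the leading terms at each order are

$$
\boxed{\,V(x,0)\simeq\frac{g^2C_F}{\pi T}|x|-\frac{g^4C_FC_A}{64\pi^2T}\,x^2\Big[\ln\frac{T}{\delta x^2}+O(1)\Big].\,}\tag{5.7}
$$

### D. Large longitudinal separation

For $x=0$ the limit $\delta\to0$ exists, and the last term of the kernel drops out by Eq. (3.14). When $|z|\gg T$ the dominant momenta are $k_i\sim1/|z|$, so Eq. (5.2) applies again. The region in which one $k_i$ is of order $1/T$ contributes only $O(\sqrt{T|z|})$.

Put $p_i=\sqrt{nk_i}\,y_i$, so that $y_3=\sqrt\xi\,y_1+\sqrt\eta\,y_2$, and let $D=1+y_1^2+y_2^2$. With the measure $d^2y/(2\pi)^2$,

$$
\int\frac1{(1+y_i^2)D}=\frac1{2\pi},\qquad
\int\frac1{(1+y_1^2)(1+y_2^2)}=\frac14,\qquad
\int\frac1{(1+y_1^2)(1+y_2^2)D}=\frac1\pi-\frac14 .
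$$

The third integral follows from the first two, since $(1+y_1^2)+(1+y_2^2)-D=1$. All dependence on $n$ cancels, so $V_4=\Sigma_4$, and

$$
V_4=\frac1{2\pi^2}\int_0^\infty\frac{dK}{K^2}\int_0^1\frac{d\xi}{h^{3/2}}\Big[\frac{(1-h^2)c_3-c_1-c_2}{2\pi}+\Big(\frac1\pi-\frac14\Big)c_1c_2-\frac{s_1s_2}4+(c_1+c_3-c_2)\Phi\Big],\tag{5.8}
$$

$$
\Phi=\int\frac{d^2y}{(2\pi)^2}\,\frac{(1+\eta)y_3^2-3\eta\sqrt\xi\,y_1y_3-\xi(\xi-\eta)y_1^2}{(1+y_1^2)(1+y_3^2)D}.
$$

To evaluate $\Phi$, write $\beta=\sqrt\eta=\sin\phi$ and $\rho=\sqrt{1+y_1^2}$. At fixed $y_1$, the factor $1/D$ is a Lorentzian in $y_3$ with center $\sqrt\xi\,y_1$ and width $\beta\rho$. Its averages are

$$
\Big\langle\frac1{1+y_3^2}\Big\rangle=\frac{1+\beta\rho}{(\rho+\beta)^2},\qquad
\Big\langle\frac{y_3}{1+y_3^2}\Big\rangle=\frac{\sqrt\xi\,y_1}{(\rho+\beta)^2}.
$$

With $y_1=\tan\chi$ we obtain

$$
\Phi=\frac\beta{2\pi}\int_0^{\pi/2}d\chi\,\frac{(1+\eta)\cos\chi\,(\cos\chi+\beta)-\xi(\xi-\eta)\sin^2\chi}{(1+\beta\cos\chi)^2}.
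$$

Integration by parts reduces both terms to $\int_0^{\pi/2}d\chi/(1+\beta\cos\chi)=(\pi/2-\phi)/\sqrt\xi$. The result is

$$
\Phi=\frac{2(1-h)(\pi/2-\beta)-\sqrt\xi\,(1+\xi)(\pi/2-\phi)}{2\pi\beta}.\tag{5.9}
$$

The $K$ integral in Eq. (5.8) supplies a factor $\pi|z|/2$ and makes the replacements

$$
c_1\to\xi,\qquad c_2\to\eta,\qquad c_3\to1,\qquad c_1c_2,\ s_1s_2\to\min(\xi,\eta).\tag{5.10}
$$

Thus

$$
V_4=\frac{|z|}{4\pi}\int_0^1\frac{d\xi}{h^{3/2}}\Big[-\frac{h^2}{2\pi}+\Big(\frac1\pi-\frac12\Big)\min(\xi,\eta)+2\xi\Phi\Big].\tag{5.11}
$$

The first two terms integrate to $-1/16$ and $4/\pi-2$. The third is $4\int_0^{\pi/2}d\phi\,\Phi/\sin^2\phi$. With a lower limit $\phi_0\to0$, the two parts of Eq. (5.9) contribute $2/\pi$ times

$$
\frac\pi{2\phi_0^2}-\frac2{\phi_0}+\frac\pi2\ln\frac{\phi_0}2+\frac{17\pi}{12}
\qquad\text{and}\qquad
-\frac\pi{2\phi_0^2}+\frac2{\phi_0}-\frac\pi2\ln2\phi_0-\frac\pi6 .\tag{5.12}
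$$

The third term is therefore $5/2-2\ln2$. For $|z|\gg T$, the leading terms at each order are

$$
\boxed{\,V(0,z)\simeq\frac{g^2C_F}\pi\sqrt{\frac{|z|}T}+\Big(\frac7{64\pi}+\frac1{\pi^2}-\frac{\ln2}{2\pi}\Big)g^4C_FC_A\,|z|.\,}\tag{5.13}
$$

The number in parentheses is about $0.0258$. The new slope is positive and independent of $\sigma$.

### E. Summary of the divergences

The $\delta^{-1/2}$ and $\ln\delta$ divergences due to a single soft gluon cancel in the singlet. The sharp cutoff produces a $1/\delta$ term, which is independent of $\sigma$ and can be subtracted.

The logarithm (5.6) remains. It arises when both gluons have transverse wavelengths much larger than the pair. The first emission leaves the pair in the adjoint representation, so the second gluon no longer sees a neutral source. A similar mechanism produces the infrared logarithm of the static potential in 3+1 dimensions [13].

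A fourth order counterterm in $H$ shifts $V$ by an amount independent of $\sigma$. The divergence is proportional to $\sigma^2$, so such a counterterm could cancel it at only one value of the scale.

## VI. Comparison with Covariant Calculations

### A. The static energy

Covariant perturbation theory gives the rotationally invariant energy [14]

$$
E=\frac{g^2C_F}{2\pi}\ln\frac r{r_0}+\frac7{64\pi}g^4C_FC_A\,r+\ldots\tag{6.1}
$$

Our kernel must reproduce this at $\nu=0$. We verify it on the longitudinal axis, which also tests the terms of Eq. (3.12) that were dropped in Eq. (5.2).

Let $e_i=1+u_i^2$, $e=\xi e_1+\eta e_2$ and $\bar\phi=\pi/2-\phi$. With the measure $du_1du_2/(2\pi)^2$,

$$
\int\frac1{e_1e}=\frac\phi{2\pi\eta},\quad
\int\frac1{e_3e}=\frac1{2\pi\sqrt h},\quad
\int\frac1{e_1e_3}=\frac1{4\eta},\quad
\int\frac1{e_1e_2e}=\frac{\xi\phi+\eta\bar\phi-\sqrt h}{4\pi h}.
$$

At $n=0$ the second line of Eq. (3.12) separates into partial fractions:

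$$
\frac{c_1+c_3-c_2}{K}\Big[\frac{\xi-\eta}{\xi e_1e}-\frac{1-h}{e_3e}+\frac{\eta^2(1+\xi)}{\xi e_1e_3}\Big].
$$

Applying Eq. (5.10) gives $\Sigma_4(0)=(|z|/4\pi)\int_0^1d\xi\,(B_1+B_2+B_3)/h$, where the three lines of Eq. (3.12) contribute

$$
\begin{aligned}
B_1&=\frac14-\frac1{8\max(\xi,\eta)}-\frac{\xi\phi+\eta\bar\phi+\sqrt h}{4\pi h},\\
B_2&=\frac{(\xi-\eta)\phi}{\pi\eta}-\frac{\xi(1-h)}{\pi\sqrt h}+\frac{\eta(1+\xi)}2,\qquad
B_3=\frac{1-h^2}{2\pi\sqrt h}.
\end{aligned}
$$

After symmetrization in $\xi$ and $\eta$, the integrand for $\eta<1/2$ is

$$
\frac12+\frac{1-h}{2\pi\sqrt h}+\frac1{4\pi}\frac d{d\eta}\Big[\frac{\xi-\eta}{\sqrt h}-\frac\phi h\Big].\tag{6.2}
$$

Twice its integral over $0<\eta<1/2$ is $\frac12+\frac7{16}-\frac12$. Thus $\Sigma_4(0)=7|z|/(64\pi)$, in agreement with Eq. (6.1).

### B. The Collins-Soper kernel

In the regime of Sec. V C, boost invariance makes the subtracted $W$ depend on $T$ and $\delta$ only through $T/\delta$. Then $TV=\delta\,\partial_\delta\ln W$ is a derivative with respect to a rapidity cutoff. The rapidity dependence of light front amplitudes is governed by the Collins-Soper kernel $\cal D$ [15], which suggests a second comparison.

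In $4-2\epsilon$ dimensions, without light quarks and before ultraviolet subtraction, the one and two loop terms are [16]

$$
{\cal D}_1=-2g^2C_F(4\pi)^{\epsilon-2}\Gamma(-\epsilon)\,(x^2/4)^\epsilon,
$$

$$
{\cal D}_2=\frac{C_A{\cal D}_1^2}{2C_F}\Big[2\psi(-2\epsilon)-2\psi(-\epsilon)+\psi(\epsilon)+\gamma_E+\frac{3(1-\epsilon)(4-3\epsilon)}{2\epsilon(1-2\epsilon)(3-2\epsilon)}\Big],\tag{6.3}
$$

where $\psi$ is the digamma function. Near $\epsilon=1/2$ the bracket has the pole $(-2+\frac{15}8)/(1-2\epsilon)$. Hence

$$
4{\cal D}\to\frac{g^2C_F}\pi|x|-\frac{g^4C_FC_A}{64\pi^2}\,\frac{x^2}{1-2\epsilon}.\tag{6.4}
$$

In $4-2\epsilon$ dimensions our two transverse integrals supply an extra factor $K^{1-2\epsilon}$ in Eq. (5.5). This turns $\ln(1/\delta)$ into $1/(1-2\epsilon)$. Both coefficients in Eq. (5.7) therefore agree with $4{\cal D}/T$. We have not proved such a relation at higher orders, and Sec. V does not rely on it.

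## VII. Summary, Discussion and Conclusions

We have determined the similarity renormalized potential of a static color singlet pair through order $g^4$ in 2+1 dimensions. For the generators studied here, this answers the fourth order questions of Ref. [4].

1. Neither second order growth law is stable. The correction to $\sqrt{|z|}$ grows as $|z|$, and the correction to $|x|$ grows as $-x^2$.
2. The violation of rotational symmetry increases. At equal separations, the fourth order difference between the two axes diverges as $\delta\to0$.
3. Color neutrality, which makes the second order potential infrared finite, does not do so at fourth order.

The divergence belongs to the $q\bar q$ block of the effective Hamiltonian. The transformation is unitary, so the remaining couplings to gluon sectors must cancel it in the eigenvalue, and Eq. (6.1) is indeed finite. A fourth order bound state calculation with these generators therefore cannot both omit those sectors and remove the cutoff.

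Our results concern static quarks. The generators agree with that of Głazek and Wilson at second order, but we have not computed the fourth order coefficients for their generator, or for Wegner's generator with one block per particle number. We make no claim of a divergence in 3+1 dimensions, where the additional power of $K$ makes the integral in Eq. (5.5) converge. A nonperturbative mass gap may cut off the logarithm in 2+1 dimensions, but a fixed order calculation cannot establish this.
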